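# Instrumental variables in multi-state models: which transition effects can be identified?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under additive hazard models, an instrumental variable identifies the effect of a confounded exposure on the first event that a subject experiences. Effects on later events, such as death after disease onset, are also distorted by selection on the earlier ones. We determine when they can be identified in an arbitrary acyclic multi-state model with unspecified confounding. Each instrumental design that we consider has an integer depth $D$, obtained for finite designs by a rank calculation. If a state can be reached through fewer than $D$ transitions that the exposure affects, then, given relevance, the effects on leaving it are identified, and their integrals over intervals bounded away from time zero can be estimated at the root-$n$ rate. For all other states identification fails at every distribution satisfying mild regularity conditions. An unrestricted or monotone instrument has depth one, however strong it is, whereas a trial with $q$ doses has depth $q-1$. In the illness-death model, a second instrument acting on onset restores identification.

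*Keywords:* Additive hazards; Identification; Illness-death model; Index event bias; Instrumental variable; Recurrent events

## 1 Introduction

Many questions in medicine concern what an exposure does after something else has happened: whether it prolongs life once a disease is present, or prevents a second infarction. Two biases then arise together. The exposure may share unmeasured causes with the outcome. Moreover, if it affects the earlier event, the exposed and unexposed subjects who experience that event differ, even in a randomised trial.

For first events, instrumental variable (IV) methods deal with confounding. Additive hazard models suit this purpose because survival alone does not disturb the balance created by randomisation (Aalen, Cook and Røysland, 2015). Two-stage estimators were given by Tchetgen Tchetgen et al. (2015) and Li, Fine and Brookhart (2015). Martinussen et al. (2017) avoided a model for the exposure by weighting the risk set with the exponential of the accumulated exposure effect. Martinussen and Vansteelandt (2018) covered competing risks by accumulating this effect over all causes. Time-varying treatments were handled by Ying and Tchetgen Tchetgen (2023) and, with competing risks, by Li, Deng and Zhang (2026). In all this work the outcome process ends at its first event. Kundu et al. (2026) allow recurrent events, but their target is an optimal treatment policy under an instrumented difference-in-differences design.

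Selection on an earlier event is known as index event bias, and is a central obstacle to Mendelian randomisation studies of disease progression (Paternoster, Tilling and Davey Smith, 2017; Mitchell et al., 2023). Existing corrections restrict the joint behaviour of many genetic associations (Dudbridge et al., 2019; Mahmoud et al., 2022; Cai et al., 2022), or combine a model for selection with an instrument for it (Heckman, 1979; Gkatzionis et al., 2022). To our knowledge, it has remained open whether the assumptions that identify effects on a first event identify effects on later ones, and what is needed if they do not.

We answer this question for all acyclic multi-state models. Every event that the exposure affects uses up one unit of the identifying power of the design, and we calculate how many units a design has. An ordinary instrument has one. If the exposure affects onset, such an instrument therefore cannot identify the effect on subsequent death by any method. Three randomised doses can. More generally, $r+1$ doses are necessary and sufficient for the effect on the $r$th of a sequence of affected events.

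Section 2 introduces the model, the depth and an estimator. Section 3 states the two main results, and Section 4 applies them to common designs. We end with a discussion in Section 5. The longer proofs are in the Appendix.

## 2 Model specification and estimation

A subject starts in state 0 and is followed over $[0,\tau]$ while moving along the edges of a finite directed acyclic graph, all of whose states can be reached from 0. This includes competing risks, the illness-death model, and recurrent events followed up to a fixed number. Drop-out may be represented by an absorbing state.

For a transition $e$, let $N_e(t)$ be its counting process and let $Y_e(t)$ indicate that the subject occupies its state of origin just before $t$. Write $H_t$ for the event history before $t$. We observe the event history, an instrument $G$, and an exposure $X$ with values in a bounded set $\mathcal X\subset\mathbb R$.

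Let $U$ be an unmeasured variable of any kind, for instance a random function of time. We assume that $G$ is independent of $U$ and that, given $(U,G,X)$, the intensity of $N_e$ is

$$Y_e(t)\{\lambda_e(t,H_t,U)+\beta_e(t)X\}. \tag{1}$$

The functions $\lambda_e$ and $\beta_e$ are bounded, measurable and unknown. The model is causal in the sense that (1), with $x$ in place of $X$, governs the process when the exposure is set to $x$. Our targets are the effects $\beta_e$, or equivalently $B_e(t)=\int_0^t\beta_e(s)\,ds$.

A transition is *affected* unless $\beta_e=0$ almost everywhere. A *route* is a possibly empty sequence of consecutive transitions starting from state 0. Let $k(\pi)$ be the number of affected transitions on route $\pi$, and for a state $j$ put

$$k(j)=\min\{k(\pi):\pi\text{ ends in }j\}.$$

What can be learnt depends on what is assumed about the first stage, that is, about how $X$ responds to $G$. We consider three specifications. For each we define a *depth* $D$ and, when $D\ge1$, a bounded weight $w=w(G,X)$ that is determined by the law of $(G,X)$ and satisfies

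$$E(wX^i\mid U)=0,\qquad i=0,\ldots,D-1. \tag{2}$$

We write $\rho(U)=E(wX^D\mid U)$.

**(F1) Unrestricted first stage.** The instrument is of any type, and the law of $X$ given $(G,U)$ is arbitrary. Here $D=1$ and $w=\varphi(G)-E\varphi(G)$ for a bounded function $\varphi$. Thus $\rho(U)=\operatorname{Cov}\{\varphi(G),X\mid U\}$.

**(F2) Finite design.** The instrument takes finitely many values, each with positive probability, and $X=C(G)$. The compliance type $C$ belongs to a given finite set $\mathcal C$ of functions, and $(U,C)$ is independent of $G$. On the set of possible pairs $(g,x)$, consider the spaces of functions

$$\mathcal V_k=\operatorname{span}\big[\,x^i\,1\{c(g)=x\}:\ c\in\mathcal C,\ 0\le i\le k\,\big],$$

and define

$$D=\min\{k\ge0:\mathcal V_{k+1}=\mathcal V_k\}.$$

Since $\mathcal V_{k+1}=\mathcal V_k+x\mathcal V_k$, we have $\mathcal V_k=\mathcal V_D$ for all $k\ge D$. If $D\geq 1$, choose $\omega(g,x)$ orthogonal to $\mathcal V_{D-1}$ but not to $\mathcal V_D$, and put $w(g,x)=\omega(g,x)/P(G=g)$. Then (2) holds, and

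$$\rho(U)=\sum_cP(C=c\mid U)\rho_c,\qquad \rho_c=\sum_g\omega\{g,c(g)\}c(g)^D,$$

where the $\rho_c$ are not all zero. Linear algebra on compliance types was used for other estimands by Heckman and Pinto (2018).

**(F3) Triangular first stage.** The instrument takes $q\ge2$ values, each with positive probability, and $X=h(G,V)$. Here $V$ is uniform on $(0,1)$, $h(g,\cdot)$ is strictly increasing, and $(U,V)$ is independent of $G$ (Imbens and Newey, 2009). We assume that $|h(g,v)-h(g',v)|$ is bounded away from zero for $g\ne g'$, as in a location shift model. The function $h(g,\cdot)$ is the conditional quantile function of $X$, so $V$ can be recovered from $(G,X)$. We include $V$ in $U$, put $D=q-1$ and, on $\{G=g\}$, define

$$w=\Big[P(G=g)\prod_{g'\ne g}\{h(g,V)-h(g',V)\}\Big]^{-1}.$$

Then $E(wX^i\mid U)$ is the divided difference of $x^i$ at $q$ points. Hence (2) holds and $\rho=1$.

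Let $R_\pi(t)$ indicate that the transitions made before $t$ are exactly those of route $\pi$, and put

$$A(t)=\sum_e\int_0^tY_e(s)\,dB_e(s),\qquad \Lambda(t)=\sum_e\int_0^tY_e(s)\lambda_e(s,H_s,U)\,ds.$$

For $k(\pi)<D$, define

$$w_\pi=wX^{D-1-k(\pi)},\qquad a_\pi(t)=E\{w_\pi R_\pi(t)e^{XA(t)}X\}.$$

**Proposition 1.** *Let $k(\pi)<D$, and let $e$ leave the last state of $\pi$. Under model (1),*

$$E\big[w_\pi R_\pi(t)e^{XA(t)}\{dN_e(t)-X\,dB_e(t)\}\big]=0. \tag{3}$$

*Proof.* Let $\pi=(e_1,\ldots,e_m)$. Given $(U,G,X)$, the density of making these transitions at $t_1<\cdots<t_m$ and no other before $t$ is

$$e^{-\Lambda(t)-XA(t)}\prod_{l=1}^m\{\lambda_{e_l}(t_l,H_{t_l},U)+\beta_{e_l}(t_l)X\}.$$

After multiplication by $e^{XA(t)}$, this is a polynomial in $X$ of degree at most $k(\pi)$, with coefficients depending only on $U$ and the times. By (1), we may replace $dN_e-X\,dB_e$ in (3) by $\lambda_e\,dt$, which does not involve $(G,X)$. For fixed times we are thus left with $w$ times a polynomial of degree at most $D-1$. Its mean given $U$ vanishes by (2). $\Box$

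For the empty route with $D=1$, (3) is the competing risk equation of Martinussen and Vansteelandt (2018), whose exponential weight we have applied in each state visited. Choosing weights that annihilate an unknown component is the principle of functional differencing (Bonhomme, 2012).

In the same calculation for $a_\pi$, only the leading coefficient survives, so that

$$a_\pi(t)=\int_{0<t_1<\cdots<t_m<t}\ \prod_{e_l\text{ affected}}\beta_{e_l}(t_l)\ E\Big\{\rho(U)e^{-\Lambda(t)}\prod_{e_l\text{ unaffected}}\lambda_{e_l}(t_l,H_{t_l},U)\Big\}\,dt_1\cdots dt_m. \tag{4}$$

Equation (3) expresses $a_\pi(t)\,dB_e(t)$ in terms of effects before $t$, and so defines a recursion. The recursion is singular at time zero, when all states but the first are empty. We therefore solve it by minimum distance.

Fix a route $\pi$ of length $m$ with $k(\pi)<D$. Let $\pi_l$ consist of its first $l$ transitions, and let $\mathcal E_l$ be the set of transitions leaving the last state of $\pi_l$, for $l=0,\ldots,m$. Let $\mathcal B$ be the set of families $\tilde B=(\tilde B_e:e\in\bigcup_l\mathcal E_l)$ of $L$-Lipschitz functions vanishing at zero, where $L$ is any upper bound on the $|\beta_e|$. For $e\in\mathcal E_l$, put

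$$\Psi_e(t;\tilde B)=\int_0^tw_{\pi_l}R_{\pi_l}(s)e^{X\tilde A(s)}\{dN_e(s)-X\,d\tilde B_e(s)\},$$

where $\tilde A$ is computed from $\tilde B$. Given $n$ independent subjects, let $\hat B\in\mathcal B$ come within $1/n$ of minimising

$$\max_e\ \sup_{0<t\le\tau}\ t^{-1/4}\Big|\frac1n\sum_{i=1}^n\Psi_{e,i}(t;\tilde B)\Big|. \tag{5}$$

The weight $w$ may be replaced by any estimate with uniform error $O_p(n^{-1/2})$. The estimator takes as given which transitions on $\pi$ are affected. The identification result below does not.

## 3 Identification and large sample properties

We use the following conditions, for some $\eta>0$.

- **(A1)** $\lambda_e(t,H_t,U)+\beta_e(t)x\ge\eta$ for all arguments and all $x\in\mathcal X$.
- **(A2)** Each $\beta_e$ is continuous on $[0,\tau]$, and is either identically zero or nowhere zero.
- **(A3)** Under (F1), $\operatorname{Var}(X\mid G,U)\ge\eta$. Under (F2), $P(C=c\mid U)\ge\eta$ for all $c\in\mathcal C$. Under (F3) nothing more is required.

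The instrument is *relevant along $\pi$* if, for some $\nu>0$,

$$|a_{\pi_l}(t)|\ge\nu t^l,\qquad 0<t\le\tau,\quad l=0,\ldots,m. \tag{R}$$

By (4), this holds under (A1) and (A2) whenever $\rho(U)\ge0$ and $E\rho(U)>0$. It is then automatic under (F3). In every finite design it holds, after changing the sign of $w$ if necessary, when a type with $\rho_c\neq0$ is sufficiently common at all values of $U$.

**Proposition 2.** *Assume model (1) with one of (F1)–(F3). Let $k(\pi)<D$ and let (R) hold. Then, for $l=0,\ldots,m$ and $e\in\mathcal E_l$, the function $B_e$ is identified: it is the same in all models (1) with the same first-stage specification and the same observed distribution. Moreover,*

$$\sup_{0<s<t\le\tau}\frac{\big|\{\hat B_e(t)-\hat B_e(s)\}-\{B_e(t)-B_e(s)\}\big|}{1+s^{1/4-l}}=O_p(n^{-1/2}).$$

Cumulative effects over subintervals of $[s_0,\tau]$ are thus estimated uniformly at the root-$n$ rate, for any $s_0>0$, without smoothing. The next result shows that no method can reach the remaining states.

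**Proposition 3.** *Assume model (1) with one of (F1)–(F3), and (A1)–(A3). There is a $\delta_0>0$ with the following property. Let $\delta_e$ be any measurable functions, bounded in absolute value by $\delta_0$, such that $\delta_e=0$ whenever $e$ leaves a state with $k(j)<D$. Then there is a model (1) with the same first-stage specification, a confounder $U'$ that includes $U$, and effects $\beta_e+\delta_e$, such that:*

*(i) the joint distribution of $U$, $G$, $X$ and the event history is unchanged;*

*(ii) conditions (A1) and (A3) hold with $\eta/2$;*

*(iii) under (F1), when the exposure is set to $x$, the event history given $U$ has intensities $\lambda_e+(\beta_e+\delta_e)x$.*

For small constant $\delta_e$ the new model also satisfies (A2). Under (A1)–(A3) and relevance, the two propositions therefore give an exact criterion:

$$\text{the effect on a transition leaving state }j\text{ is identified}\iff k(j)<D. \tag{6}$$

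The failure in Proposition 3 is not confined to special distributions. It occurs at every distribution satisfying the conditions, including those generated without any confounding. When $k(j)\ge D$, no estimator of such an effect is consistent throughout the model. Likewise, any test of its being zero has power at most its level against the alternatives constructed from a null model.

## 4 Examples

### 4.1 The depth of common designs

Table 1 lists the depth of several designs. In a finite design, $D\ge1$ as soon as some type $c$ is non-constant. Indeed, for every member of $\mathcal V_0$ the sum over $x$ does not depend on $g$, whereas for $x1\{c(g)=x\}$ it equals $c(g)$.

**Table 1.** Depth of some designs in which the instrument can change the exposure.

| First stage | $D$ |
|---|---|
| Unrestricted, with any instrument | $1$ |
| Finite design with a binary exposure | $1$ |
| Finite design with all non-decreasing types | $1$ |
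| $q$ distinct doses, full compliance | $q-1$ |
| $q$ doses including zero, compliers and never-takers | $q-1$ |
| $q$ doses including zero, refusal above a personal threshold | $1$ |
| Triangular, $q$ instrument values | $q-1$ |

For a binary exposure, $x^2$ is affine in $x$, so $\mathcal V_2=\mathcal V_1$.

Under the monotonicity assumption of Angrist and Imbens (1995), for each $g$ and $x<x'$ there are two non-decreasing types that differ only at $g$, where they equal $x$ and $x'$. Any $\omega$ orthogonal to $\mathcal V_1$ then satisfies $\omega(g,x)=\omega(g,x')$ and $x\omega(g,x)=x'\omega(g,x')$. Hence $\omega=0$, and $\mathcal V_1$ is the whole space.

With full compliance, $\mathcal V_k$ consists of the polynomials of degree at most $k$ on $q$ points, so $D=q-1$. Never-takers add one further function to every $\mathcal V_k$ and leave $D$ unchanged. In both designs one can take $\rho(U)$ to be the conditional probability of being a complier, so (R) follows from (A1)–(A3).

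Suppose instead that the doses are $0=x_1<\cdots<x_q$, and that type $r\in\{1,\ldots,q\}$ takes the assigned dose $x_g$ if $g\le r$ and nothing otherwise. Comparing consecutive types shows that $\mathcal V_1$ contains every function supported on $x\ne0$. Thus $D=1$, and dose-dependent refusal removes the whole advantage of having several doses.

Finally, consider recurrent events that are all affected. The $r$th event leaves a state with $k(j)=r-1$. By (6), a trial with full compliance identifies the effect on it if and only if it has at least $r+1$ doses.

### 4.2 Application to the illness-death model

Let 0, 1 and 2 denote health, illness and death, and suppose that the exposure affects onset. Then $k(1)=1$, so $\beta_{12}$ is not identified by any design of depth one.

Under (F1), counterfactual overall survival is not identified either. By Proposition 3(iii), a small constant $\delta_{12}\ne0$ changes it at all positive times for every $x\ne0$. Moving the origin of the exposure scale gives the same conclusion at $x=0$.

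A small calculation shows what a third dose contributes. Let $U$ equal 0.1 or 0.3 with equal probability, and take $\lambda_{01}=\lambda_{12}=U$, $\beta_{01}=0.2$ and $\beta_{12}=0$. As $t\downarrow0$, the onset rates at doses 0, 1 and 2 tend to 0.2, 0.4 and 0.6. The death rates among the ill tend to $0.05/0.2$, $0.09/0.4$ and $0.13/0.6$. The first two arms thus show a spurious hazard difference of $-0.025$. Equation (3), with weights $(1,-2,1)$ on the three arms, gives the correct value

$$\frac{0.05-2(0.09)+0.13}{0-2(1)(0.4)+(2)(0.6)}=0.$$

When further doses are unavailable, a second instrument can be used. It plays the part of Heckman's (1979) instrument for selection, and both instruments may be binary.

**Proposition 4.** *In the illness-death model under (F1), let $G$ be real and bounded, and let $\operatorname{Cov}(G,X\mid U)$ be non-negative with positive mean. Let $Z$ be observed, bounded, non-constant and independent of $(U,G,X)$. Suppose that $Z$ adds $\alpha_{01}(t)Z$ and $\alpha_{02}(t)Z$ to the two intensities out of state 0, and does not enter the intensity out of state 1. Suppose also that these unknown coefficients are bounded, and that $\alpha_{01}$ is continuous and nowhere zero. Then $B_{01}$, $B_{02}$ and $B_{12}$ are identified.*

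*Proof.* Apply Proposition 2 twice to the empty route. Taking $(U,Z)$ as the confounder identifies $\beta_{01}$ and $\beta_{02}$. Taking $(U,G,X)$ as the confounder, and $Z$ as both exposure and instrument, identifies $\alpha_{01}$ and $\alpha_{02}$. In both cases (R) follows from (4).

Put $w^*=(G-EG)(Z-EZ)$ and $\mu=\lambda_{01}+\beta_{01}X+\alpha_{01}Z$. The independence assumptions give

$$E(w^*\mu\mid U)=0,\qquad E(w^*X\mu\mid U)=\alpha_{01}\operatorname{Var}(Z)\operatorname{Cov}(G,X\mid U).$$

For a subject with onset at $t_1$, use the identified weight $w^*\exp\{Z\int_0^{t_1}(\alpha_{01}+\alpha_{02})\,ds\}$ in place of $w_\pi$. The exponential removes $Z$ from the survival factor. The proof of Proposition 1 then gives (3) for the transition $1\to2$, with

$$a_\pi(t)=\operatorname{Var}(Z)\int_0^t\alpha_{01}(t_1)E\{\operatorname{Cov}(G,X\mid U)e^{-\Lambda(t)}\}\,dt_1 .$$

Hence $|a_\pi(t)|\ge\nu t$ for some $\nu>0$. The proof of Lemma 1 in the Appendix, with $\epsilon=0$, shows that (3) has only one bounded solution $\beta_{12}$. $\Box$

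## 5 Concluding remarks

We have characterised the transition effects that an instrument can identify under additive hazards. Remaining in a state contributes a factor to the likelihood whose dependence on the exposure can be removed by weighting. An affected event contributes a linear factor that mixes exposure and confounder. The depth, less one, is the number of such factors that a design can absorb. For planning studies of disease progression, this means that strengthening a depth-one instrument does not help, while a third dose or a second instrument does.

The results have limits. The positive ones rest on effects that are linear in the exposure and do not vary with $U$, and their precision will be poor when the doses are close together. Proposition 3 uses the freedom of $\lambda_e$ to depend on earlier event times, so it does not cover the submodel that is Markov given $U$. It also uses the bound on the number of events. Finally, it shows that the identified set contains a neighbourhood of the true effects but does not give its extent. Sharp bounds, and the limit distribution of the estimator, are not addressed here.

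## Appendix: Proofs

### Identification and rate of convergence

We write $\lesssim$ for inequality up to a constant depending only on the graph, $\tau$, $\nu$, $L$ and the bounds on $X$, $w$ and the $\lambda_e$. Put $z_l(s)=1+s^{1/4-l}$.

**Lemma 1.** *Under the conditions of Proposition 2, let $\tilde B\in\mathcal B$ satisfy $|E\Psi_e(t;\tilde B)|\le\epsilon t^{1/4}$ for all $e$ and $t$. Then $\Delta_e=\tilde B_e-B_e$ satisfies*

$$|\Delta_e(t)-\Delta_e(s)|\lesssim\epsilon z_l(s),\qquad e\in\mathcal E_l,\quad 0<s<t\le\tau.$$

*Proof.* We use induction on $l$ and write $R$ and $a$ for $R_{\pi_l}$ and $a_{\pi_l}$. Let $r_e(t)=E\Psi_e(t;\tilde B)$ and $\Phi(t)=E\{R(t)|\tilde A(t)-A(t)|\}$. By (1), for almost every $t$,

$$r_e'(t)=E\big[w_{\pi_l}R(t)e^{X\tilde A(t)}\{\lambda_e-\Delta_e'(t)X\}\big].$$

With $A$ in place of $\tilde A$, the right side equals $-a(t)\Delta_e'(t)$ by Proposition 1. Therefore $|r_e'+a\Delta_e'|\lesssim\Phi$.

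The integrand in (4) is bounded and Lipschitz in $t$, so $a$ is Lipschitz with $|a'(t)|\lesssim t^{l-1}$. Integration by parts and (R) give

$$\Big|\int_s^t\frac{dr_e}{a}\Big|\lesssim\epsilon\Big(s^{1/4-l}+t^{1/4-l}+\int_s^tv^{-3/4-l}\,dv\Big)\lesssim\epsilon z_l(s).$$

It follows that

$$|\Delta_e(t)-\Delta_e(s)|\lesssim\epsilon z_l(s)+\int_s^tv^{-l}\Phi(v)\,dv. \tag{7}$$

For $l=0$ this extends to $s=0$ by continuity.

When $R(t)=1$, with entry times $0=t_0<t_1<\cdots<t_l$, the difference $\tilde A(t)-A(t)$ is a sum of increments of the $\Delta_e$ over the sojourns. Apply the induction hypothesis to the earlier sojourns and (7) to the current one:

$$|\tilde A(t)-A(t)|\lesssim\epsilon\sum_{i=0}^lz_i(t_i)+\int_{t_l}^tv^{-l}\Phi(v)\,dv.$$

The entry times have a bounded sub-density on the simplex $0<t_1<\cdots<t_l<t$. The integral of $z_i(t_i)$ over the simplex is $\lesssim t^l+t^{1/4}$, and the part of the simplex with $t_l<v$ has volume $v^l/l!$. Hence

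$$\Phi(t)\lesssim\epsilon(t^l+t^{1/4})+\int_0^t\Phi(v)\,dv.$$

Gronwall's inequality yields $\Phi(t)\lesssim\epsilon t^lz_l(t)$. Substitution in (7) completes the induction. $\Box$

*Proof of Proposition 2.* Consider a second model with the same observed distribution, and enlarge $L$ to bound its effects. Suppose that its effects agree with the true ones on $\mathcal E_0,\ldots,\mathcal E_{l-1}$. The same transitions of $\pi_l$ are then affected in both models, so both satisfy (3) with the same weight. Lemma 1 for the route $\pi_l$, with $\epsilon=0$, gives agreement on $\mathcal E_l$. Identification follows by induction.

For the rate, we show that the sample means of $t^{-1/4}\Psi_e(t;\tilde B)$ are within $O_p(n^{-1/2})$ of their expectations, uniformly in $t$ and $\tilde B$. This holds for any suitably measurable class with a square-integrable envelope and a finite uniform entropy integral (van der Vaart and Wellner, 1996, Theorem 2.14.1). Recall that the supremum-norm entropy of $\mathcal B$ at radius $u$ is $O(1/u)$ (their Theorem 2.7.1).

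Let $T$ be the time of transition $e$, with $T=\infty$ if it does not occur. The $dN_e$ term is the product of a bounded function that is Lipschitz in $\tilde B$ and of $t^{-1/4}1(T\le t)$. The latter functions form a VC-subgraph class with envelope $T^{-1/4}$. This envelope is square integrable because $T$ has a bounded density on $[0,\tau]$.

The $d\tilde B_e$ term is bounded and is Hölder continuous of order $3/4$ in $t$. Since $R_{\pi_l}e^{X\tilde A}$ has uniformly bounded variation, integration by parts shows that changing $\tilde B$ within $\mathcal B$ by $u$ in supremum norm changes this term by $\lesssim t^{-1/4}\min(u,t)\le u^{3/4}$. Its entropy at radius $u$ is therefore $O(u^{-4/3})$. Both entropy integrals are finite, which proves the claim.

Estimating $w$ adds at most its uniform error times the sample mean of a constant multiple of $1+T^{-1/4}$, which is again $O_p(n^{-1/2})$. The true $B$ belongs to $\mathcal B$ and has $E\Psi_e=0$, so the criterion (5) at $\hat B$ is $O_p(n^{-1/2})$. Thus $\hat B$ satisfies the hypothesis of Lemma 1 with $\epsilon=O_p(n^{-1/2})$. $\Box$

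### Failure of identification

The idea is to add noise to the confounder in such a way that, after $D$ affected events, this noise carries enough information about $X$ to imitate an exposure effect. We first extract what is needed from the first stage.

**Lemma 2.** *Under (A3), one can construct a variable $\zeta$ such that the first-stage specification holds for $(U,\zeta)$, including independence from $G$ and (A3) with $\eta/2$. There are also a constant $\kappa$ and functions $\theta_{pi}(U,\zeta)$, with $|\theta_{pi}|\le\kappa^p$, such that*

$$X^p=\sum_{i=0}^DX^iE(\theta_{pi}\mid U,G,X),\qquad p=1,2,\ldots. \tag{8}$$

*Under (F1), moreover, $E(\theta_{pi}\mid U)=0$.*

*Proof.* Under (F1), put

$$u_{p1}=\frac{E(X^p\mid U,G)}{\operatorname{Var}(X\mid U,G)}\{X-E(X\mid U,G)\},\qquad u_{p0}=X^p-Xu_{p1}.$$

Both have mean zero given $(U,G)$, and $|u_{pi}|\le\kappa_0^p/2$ for some $\kappa_0$. Independently of $(U,G,X)$, draw $(p^*,i^*)$ equal to $(p,i)$ with probability $2^{-p-1}$, for $p\ge1$ and $i=0,1$. Then draw a sign $s^*$ with conditional mean $u_{p^*i^*}/\kappa_0^{p^*}$, and let $\zeta=(p^*,i^*,s^*)$.

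Averaging over $X$ shows that $\zeta$ is independent of $(U,G)$, and that $s^*$ is a fair sign independent of $(p^*,i^*)$. The functions

$$\theta_{pi}=2^{p+1}\kappa_0^p\,s^*1(p^*=p,\ i^*=i)$$

have mean $u_{pi}$ given $(U,G,X)$ and mean zero given $U$. This gives (8). The law of $X$ given $(U,\zeta,G)$ has density at least $1/2$ relative to its law given $(U,G)$, so its variance is at least $\eta/2$.

Under (F2), the function $(g,x)\mapsto x^pP\{C(g)=x\mid U\}$ belongs to $\mathcal V_p\subset\mathcal V_D$. Applying a fixed linear right inverse, we can write it as

$$\sum_{i=0}^D\sum_cb_{pic}(U)\,x^i1\{c(g)=x\},$$

with coefficients that grow at most geometrically in $p$, uniformly in $U$. By Bayes' formula, $\tilde\theta_{pi}(U,c)=b_{pic}(U)/P(C=c\mid U)$, evaluated at $c=C$, satisfies (8).

Let $\zeta$ equal $C$ with probability $1/2$, and otherwise be an independent draw from the law of $C$ given $U$. Then

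$$\theta_{pi}=2\tilde\theta_{pi}(U,\zeta)-E\{\tilde\theta_{pi}(U,C)\mid U\}$$

has mean $\tilde\theta_{pi}(U,C)$ given $(U,C,G)$, and so also satisfies (8). Further, $(U,\zeta,C)$ is independent of $G$, and

$$P(C=c\mid U,\zeta)=\tfrac12 1(c=\zeta)+\tfrac12P(C=c\mid U)\ge\eta/2.$$

Under (F3), no $\zeta$ is needed. Take the $\theta_{pi}$ to be the coefficients of the polynomial that interpolates $x^p$ at the $q$ separated points $h(g,V)$. $\Box$

*Proof of Proposition 3.* Let $K$ be the largest length of a route. Independently of $(U,\zeta,G,X)$, of $C$ under (F2), and of each other, draw

- fair signs $\xi_1,\ldots,\xi_K$;
- integers $M_1,\ldots,M_K$ with $P(M_l=p)=2^{-p}$ for $p\ge1$;
- a uniform variable $W$.

Put $U'=(U,\zeta,\xi,M,W)$. By Lemma 2, the first-stage requirements hold for $U'$. It remains to define baseline intensities that depend only on time, the history and $U'$.

Consider a sojourn beginning at time $s$. Sums over $e$ below run over the transitions leaving the current state. We specify the new baseline intensities as $f_e(t)/S(t)$, where $S>0$, $S(s)=1$ and $-S'=\sum_ef_e$. With effects $\tilde\beta_e=\beta_e+\delta_e$ and exposure $x$, the sojourn contributes to the likelihood

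$$\{f_e(t)+\tilde\beta_e(t)xS(t)\}\,e^{-x\int_s^t\sum\tilde\beta_e}\qquad\text{or}\qquad S(\tau)\,e^{-x\int_s^\tau\sum\tilde\beta_e}, \tag{9}$$

according as it ends with $e$ at $t$ or lasts until $\tau$. Both expressions are linear in $(f,S)$. In the original model, $S$ equals $S^0(t)=\exp(-\int_s^t\sum_e\lambda_e)$ and $f_e=\lambda_eS^0$.

**Step 1: sojourns begun with fewer than $D$ affected events.** Here "affected" refers to the original model. The current state has $k(j)<D$, so $\delta_e=0$. For the $l$th sojourn, let $d(t)$ be $t-s$ times the number of transitions leaving the state, and set

$$S=S^0\{1-\epsilon\xi_ld(t)\},\qquad f_e=\lambda_eS+\epsilon\xi_lS^0.$$

Then $-S'=\sum_ef_e$. For a small fixed $\epsilon>0$ we have $S>0$ and $|f_e/S-\lambda_e|\le\eta/2$. By linearity, averaging (9) over $\xi_l$ returns the original contribution. Different sojourns use independent signs, so the law of this part of the history given $(U,G,X)$ is unchanged.

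If the sojourn ends with $e$ at $t$, write $\mu(x)=\lambda_e(t,H_t,U)+\beta_e(t)x$. The ratio of the new contribution to the original one is

$$1+\epsilon\xi_l\{1/\mu(X)-d(t)\}.$$

Suppose that $D$ affected events occur. Let $H^*$ be the history up to and including the last of them, empty if $D=0$, and let $E^*$ denote expectation given $(U,G,X,H^*)$. The likelihood of $H^*$ is a product of factors involving one sign each. Under $E^*$, the variables $\zeta$, $\xi_l$, $M_l$ and $W$ therefore remain independent, and only the laws of the signs already used have changed. By the displayed ratio, the bounded variable $\psi=\xi_l/\epsilon+d(t)$ satisfies

$$E^*\psi=1/\mu(X). \tag{10}$$

**Step 2: recovering powers of the exposure.** Let $\mu_1,\ldots,\mu_D$ and $\psi_1,\ldots,\psi_D$ be these quantities for the $D$ affected events, and write

$$Q(x)=\mu_1(x)\cdots\mu_D(x)=\sum_{r=0}^DQ_rx^r.$$

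By (A2), for $r=0,\ldots,D$ the product $\mu_1\cdots\mu_r$ has degree exactly $r$, bounded coefficients, and a leading coefficient bounded away from zero. For $i\le D$ we can thus write $x^i=\sum_rb_{ir}\mu_1(x)\cdots\mu_r(x)$, with bounded coefficients depending on $(U,H^*)$. Put $\chi_i=\sum_rb_{ir}\psi_{r+1}\cdots\psi_D$. Independence and (10) give $E^*\chi_i=X^i/Q(X)$.

Now define

$$\Theta_p=\sum_{r=0}^D\sum_{i=0}^DQ_r\,\theta_{p+r,i}\,\chi_i,\qquad p\ge1.$$

This is a function of $(U,\zeta,\xi,H^*)$ alone, and $|\Theta_p|\le\kappa_1^p$ for a constant $\kappa_1$. By (8) and the independence of $\zeta$ and $\xi$ under $E^*$,

$$E^*\Theta_p=\sum_rQ_r\frac{X^{p+r}}{Q(X)}=X^p. \tag{11}$$

**Step 3: independent noisy copies of the exposure.** Choose $\gamma>0$ with $(1+\gamma\kappa_1)^K\le2$. For $J\subset\{1,\ldots,K\}$, write $M_J=\sum_{l\in J}M_l$. Once $H^*$ is complete, use $W$ to generate signs $\sigma_1,\ldots,\sigma_K$, giving the value $(y_1,\ldots,y_K)\in\{-1,1\}^K$ the probability

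$$2^{-K}\Big\{1+\sum_{J\ne\emptyset}\gamma^{M_J}\Theta_{M_J}\prod_{l\in J}y_l\Big\}.$$

These numbers sum to one. They are non-negative because the sum over $J$ is at most $(1+\gamma\kappa_1)^K-1$ in absolute value. By (11), their average under $E^*$ with $M$ held fixed is

$$\prod_{l=1}^K\tfrac12\{1+y_l(\gamma X)^{M_l}\}.$$

The pairs $(M_l,\sigma_l)$ are therefore independent under $E^*$.

For an entire function $F(x)=\sum_{p\ge0}F_px^p$, put

$$[F]_l=F_0+\sigma_l(2/\gamma)^{M_l}F_{M_l}.$$

This is the familiar estimator of a series by one randomly chosen term (see Rhee and Glynn, 2015). It satisfies

$$E^*[F]_l=F_0+\sum_{p\ge1}2^{-p}(\gamma X)^p(2/\gamma)^pF_p=F(X). \tag{12}$$

**Step 4: the remaining sojourns.** For a later sojourn, the $l$th say, put $\Delta(t)=\int_s^t\sum_e\delta_e$ and define

$$S(t)=S^0(t)\big[e^{\Delta(t)x}\big]_l,\qquad f_e(t)=S^0(t)\big[\{\lambda_e-\delta_e(t)x\}e^{\Delta(t)x}\big]_l,$$

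where the brackets act on power series in $x$. These quantities depend only on time, the history and $U'$. The identities $S(s)=1$ and $-S'=\sum_ef_e$ hold for the series coefficient by coefficient, and hence hold after the brackets are applied.

Take $\delta_0$ so small that $2|\Delta|\le\gamma$. Then, for every $p\ge1$,

$$(2/\gamma)^p\frac{|\Delta|^p}{p!}\le\frac{2|\Delta|}\gamma,\qquad(2/\gamma)^p\frac{|\delta_e||\Delta|^{p-1}}{(p-1)!}\le\frac{2\delta_0}\gamma.$$

Thus $S/S^0=1+O(\delta_0)$ and $f_e/S^0=\lambda_e+O(\delta_0)$, uniformly. After reducing $\delta_0$ further, $S$ is positive and the new intensities are bounded and at least $\eta/2$. This proves (ii).

To prove (i), fix a continuation of $H^*$. Its likelihood is a product of factors (9), each involving a different pair $(M_l,\sigma_l)$, so its mean under $E^*$ is the product of their means. By (12), the mean of the first expression in (9) is

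$$S^0\{\lambda_e-\delta_eX+(\beta_e+\delta_e)X\}\,e^{X\Delta}\,e^{-X\Delta-X\int_s^t\sum\beta_e}=S^0(\lambda_e+\beta_eX)\,e^{-X\int_s^t\sum\beta_e}.$$

This is the original contribution, and the second expression is handled in the same way. Together with Step 1, this proves (i).

For (iii), set the exposure to $x$ and condition on $(U,H^*)$. The variable $\zeta$ now has its law given $U$ and remains independent of $\xi$. Under (F1) we have $E(\theta_{pi}\mid U)=0$, so every $\Theta_p$ has mean zero. The $\sigma_l$ are then independent fair signs, independent of $M$, and $[F]_l$ has mean $F_0$. Each later factor (9) thus averages to its value at $S=S^0$ and $f_e=\lambda_eS^0$, with effects $\beta_e+\delta_e$. The same is true of the earlier factors by Step 1, which proves (iii). $\Box$

## References

Aalen, O. O., Cook, R. J. and Røysland, K. (2015). Does Cox analysis of a randomized survival study yield a causal treatment effect? *Lifetime Data Analysis* **21**, 579–593.

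Angrist, J. D. and Imbens, G. W. (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. *Journal of the American Statistical Association* **90**, 431–442.

Bonhomme, S. (2012). Functional differencing. *Econometrica* **80**, 1337–1385.

Cai, S., Hartley, A., Mahmoud, O., Tilling, K. and Dudbridge, F. (2022). Adjusting for collider bias in genetic association studies using instrumental variable methods. *Genetic Epidemiology* **46**, 303–316.

Dudbridge, F. et al. (2019). Adjustment for index event bias in genome-wide association studies of subsequent events. *Nature Communications* **10**, 1561.

Gkatzionis, A. et al. (2022). Using instruments for selection to adjust for selection bias in Mendelian randomization. arXiv:2208.02657.

Heckman, J. J. (1979). Sample selection bias as a specification error. *Econometrica* **47**, 153–161.

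Heckman, J. J. and Pinto, R. (2018). Unordered monotonicity. *Econometrica* **86**, 1–35.

Imbens, G. W. and Newey, W. K. (2009). Identification and estimation of triangular simultaneous equations models without additivity. *Econometrica* **77**, 1481–1512.

Kundu, R., Flory, J., Hennessy, S. and Ertefaie, A. (2026). Optimal treatment policy estimation for recurrent events with a competing terminal event: an instrumented difference-in-differences approach. arXiv:2606.04134.

Li, J., Fine, J. and Brookhart, A. (2015). Instrumental variable additive hazards models. *Biometrics* **71**, 122–130.

Li, Y., Deng, Y. and Zhang, B. (2026). Cause-specific structural nested cumulative survival time models for competing risks, with application to the Antibody Mediated Prevention trials. arXiv:2611.11008.

Mahmoud, O., Dudbridge, F., Davey Smith, G., Munafo, M. and Tilling, K. (2022). A robust method for collider bias correction in conditional genome-wide association studies. *Nature Communications* **13**, 619.

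Martinussen, T. and Vansteelandt, S. (2018). Instrumental variables estimation with competing risk data. arXiv:1801.01013.

Martinussen, T., Vansteelandt, S., Tchetgen Tchetgen, E. J. and Zucker, D. M. (2017). Instrumental variables estimation of exposure effects on a time-to-event endpoint using structural cumulative survival models. *Biometrics* **73**, 1140–1149.

Mitchell, R. E. et al. (2023). Strategies to investigate and mitigate collider bias in genetic and Mendelian randomisation studies of disease progression. *PLoS Genetics* **19**, e1010596.

Paternoster, L., Tilling, K. and Davey Smith, G. (2017). Genetic epidemiology and Mendelian randomization for informing disease therapeutics: conceptual and methodological challenges. *PLoS Genetics* **13**, e1006944.

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Operations Research* **63**, 1026–1043.

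Tchetgen Tchetgen, E. J., Walter, S., Vansteelandt, S., Martinussen, T. and Glymour, M. (2015). Instrumental variable estimation in a survival context. *Epidemiology* **26**, 402–410.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Ying, A. and Tchetgen Tchetgen, E. J. (2023). Structural cumulative survival models for estimation of treatment effects accounting for treatment switching in randomized experiments. *Biometrics* **79**, 1597–1609.
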